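\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\n#1{{\left\|{#1}\right\|}}
\def\abs#1{{\left|{#1}\right|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}

\title[Local-to-global boundedness without atoms]
{Local-to-global boundedness without atoms \\ and Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ruzhansky and Sugimoto which turns uniform local $H^1$-$L^1$ bounds for an integral operator into a global one. The proof starts from the definition of $H^1$ and needs no atomic decomposition. It also removes two hypotheses, one of which is the $L^2$-boundedness. As an application, we recover their global $L^p$ estimate for Fourier integral operators directly from the local $L^p$ estimate of Seeger, Sogge and Stein.
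\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Consider an operator
\begin{equation}\label{kernelrep}
\K u(x)=\int_{\R^n}K(x,y,x-y)u(y)\,dy\quad(x\in\R^n),
\end{equation}
and suppose that its localisations map the Hardy space $H^1$ to $L^1$, with bounds independent of where we localise. The main theorem of Ruzhansky and Sugimoto \cite[Theorem 2.2]{RS} says that $\K$ then maps $H^1(\R^n)$ to $L^1(\R^n)$, provided that it is $L^2$-bounded and that its kernel is controlled by an auxiliary function $H(x,y,z)$ subject to three conditions (A1)--(A3). Their proof rests on the atomic decomposition of $H^1$. It treats large and small atoms separately, and in each case divides $\R^n$ along a level set defined by $H$.

Our aim is to replace this argument by the following observation. A localised operator $\chi\K\chi$ does not see anything placed outside the support of the cut-off $\chi$. Hence, if $w$ is supported in $\supp\chi$ and $v$ is a long enough vector, then
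\[
\chi\K\chi\,w=\chi\K\chi\,\bigl(w-w(\cdot-v)\bigr),
\]
and the function on the right has integral zero. The cancellation which is lost when $u\in H^1$ is cut into pieces of unit size can therefore be restored for free. Two pointwise inequalities show that the $H^1$-norms of the corrected pieces are summable, and this proves the theorem. The details, given in Section \ref{S2}, rely on no outside result. They use neither the $L^2$-boundedness nor (A3).

\medskip

The criterion was designed for Fourier integral operators
\begin{equation}\label{FIOs}
Pu(x)=\int_{\R^n}\int_{\R^n}e^{i(x\cdot\xi-\varphi(y,\xi))}a(x,y,\xi)u(y)\,dy\,d\xi.
\end{equation}
For a non-degenerate homogeneous phase and an amplitude of order $\kappa$, the local theory provides:
\begin{itemize}
\item $L^2$ bounds for $\kappa\le0$ (Eskin \cite{Es}, H\"ormander \cite{Ho});
\item $H^1$-$L^1$ bounds for $\kappa\le-(n-1)/2$, and $L^p$ bounds for $1<p<\infty$ and $\kappa\le-(n-1)|1/p-1/2|$ (Seeger, Sogge and Stein \cite{SSS}).
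\end{itemize}
The global result reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{Th:FIO}
Let $1<p<\infty$, and let $\varphi(y,\xi)$ and $a(x,y,\xi)$ be smooth, with $\varphi$ real-valued. Suppose that, for some $R_0\ge1$, we have $\varphi(y,\lambda\xi)=\lambda\varphi(y,\xi)$ whenever $|\xi|\ge R_0$ and $\lambda\ge1$. Suppose also that
\begin{align*}
&\abs{\det\partial_y\partial_\xi\varphi(y,\xi)}\ge c>0,\\
&\abs{\partial_y^\alpha\partial_\xi^\beta(y\cdot\xi-\varphi(y,\xi))}
\le C_{\alpha\beta}\jp{\xi}^{1-|\beta|}\quad(|\beta|\ge1),\\
&\abs{\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a(x,y,\xi)}
\le C_{\alpha\beta\gamma}\jp{\xi}^{-(n-1)|1/p-1/2|-|\gamma|}
\end{align*}
everywhere, where $\jp\xi=(1+|\xi|^2)^{1/2}$. Then $P$ is bounded on $L^p(\R^n)$.
\end{thm}

In \cite{RS} this is obtained by applying the criterion to $P$ and $P^*$ and interpolating with the global $L^2$ theorem of Asada and Fujiwara \cite{AF}. In Section \ref{S3} we simply sum the local $L^p$ estimates. As in \cite{RS}, the local theorem of \cite{SSS}, with the uniformity of its constant, is taken as known in this application.

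Let us indicate the related work and the origin of our tools. The method of \cite{RS} was adapted to Besov and Triebel--Lizorkin spaces by Israelsson, Rodr\'iguez-L\'opez and Staubach \cite{IRS}. Cardona and Ruzhansky \cite{CR} studied a weak $(1,1)$ version, which retains the $L^2$ hypothesis, the three conditions on $H$, and atoms. Further global Hardy space estimates for Fourier integral operators are given in \cite{HPR,RRS2}. Separating an operator into near and far parts by a partition of unity is a standard device, and an $L^p$ criterion of the same kind as Corollary \ref{Cor:Lp} appears in Cardona \cite[Theorem 3.1]{Ca}, so we claim no novelty for that corollary. Lemma \ref{Lem:pieces} is an elementary variant of the localisation property of Goldberg's space $h^1$ \cite{Go}, for which see Triebel \cite[\S2.4.7]{Tr} and Taylor \cite{Ta}. The subtraction of a translate is dual to the known fact that the mean of a function supported in a fixed cube is controlled by its $BMO$-norm (see, e.g., \cite[Section 3]{RRS1}). Our contribution is to use these ideas to prove the theorem of \cite{RS}.

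\section{The local-to-global argument}\label{S2}

Fix $\rho\in C_0^\infty(\R^n)$ supported in the unit ball with $\int\rho=1$, and put $\rho_t(x)=t^{-n}\rho(x/t)$. The Hardy space $H^1$ of Fefferman and Stein \cite{FS} consists of those $u\in L^1$ for which
\[
\n{u}_{H^1}:=\n{Mu}_{L^1}<\infty,\qquad Mu:=\sup_{t>0}|\rho_t*u|.
\]
Letting $t\to0$, we see that $\n{u}_{L^1}\le\n{u}_{H^1}$. We write $\tau_hu(x)=u(x-h)$.

We regard $\K$ as a linear map from $\D$ to $L^1_{loc}$, where $\D$ may be either $L^2_{comp}$ or $C_0^\infty$. As usual, $H^1$-$L^1$-boundedness refers to the estimate on the dense subspace $H^1\cap\D$. The formula \eqref{kernelrep} is needed only when $\dist(x,\supp u)$ exceeds a fixed constant, so the kernel may be a distribution for bounded $z$. The same conventions apply to the formal adjoint $\K^*$, whose kernel is $\overline{K(y,x,-z)}$.

\begin{defn}
For a compact set $B\subset\R^n$, let $\chi_B\in C_0^\infty$ be equal to $1$ on $B$, and put $\chi_{B+h}=\tau_h\chi_B$. We call $\K$ {\em uniformly $H^1_{comp}$-$L^1_{loc}$-bounded} if
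\[
\sup_{h\in\R^n}\n{\chi_{B+h}\K\chi_{B+h}}_{H^1\to L^1}<\infty
\]
for every $B$. {\em Uniform $L^p_{comp}$-$L^p_{loc}$-boundedness} is defined in the same way with the $L^p\to L^p$ norm.
\end{defn}

The main theorem is the following.

\begin{thm}\label{Th:main}
Let $\K$ be uniformly $H^1_{comp}$-$L^1_{loc}$-bounded. Suppose that there are a function $H(x,y,z)$ and constants $d,A,A_0>0$ and $k>n$ such that
\begin{itemize}
\item[(A1)] $H^kK$ is bounded on the set where $H\ge d$;
\item[(A2)] $\widetilde H(z):=\inf_{x,y}H(x,y,z)\ge A_0|z|$ for $|z|\ge A$.
\end{itemize}
Then $\K$ is bounded from $H^1(\R^n)$ to $L^1(\R^n)$. So is $\K^*$, if it too is uniformly $H^1_{comp}$-$L^1_{loc}$-bounded.
\end{thm}

This is \cite[Theorem 2.2]{RS} with two assumptions deleted: the $L^2$-boundedness of $\K$, and the condition (A3) that $\widetilde H(z)\ge b|z'|$ implies $\widetilde H(z)\le b_0\widetilde H(z-z')$ for suitable $b,b_0>0$.

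We need one lemma, which does not involve the operator.

\begin{lem}\label{Lem:pieces}
Let $\psi\in C_0^\infty(\R^n)$ and $v\in\R^n$, and put $\psi_j=\tau_j\psi$ for $j\in\Z^n$. Then, for all $u\in H^1$,
\[
\sum_{j\in\Z^n}\n{(I-\tau_v)(\psi_ju)}_{H^1}\le C\n{u}_{H^1}.
\]
\end{lem}

\begin{proof}
The supports of the $\psi_j$ have bounded overlap, so
\[
\sum_j|\psi_j(x)|\le C,\qquad\sum_j|\psi_j(y)-\psi_j(x)|\le C|x-y|.
\]
For $t\ge1$, the difference $\rho_t(z)-\rho_t(z-v)$ is $O(t^{-n-1})$ and vanishes unless $|z|\le t+|v|$. It is therefore $O(\jp z^{-n-1})$ uniformly in $t$. Moving $I-\tau_v$ onto $\rho_t$, we get
\begin{equation}\label{large}
\sum_j\sup_{t\ge1}\abs{\rho_t*(I-\tau_v)(\psi_ju)(x)}
\le C\int_{\R^n}\frac{|u(y)|}{\jp{x-y}^{n+1}}\,dy.
\end{equation}
For $t\le1$, the function $\rho_t(z)$ is $O(|z|^{-n})$ uniformly in $t$ and vanishes unless $|z|\le1$. Writing $\psi_j(y)=\psi_j(x)+(\psi_j(y)-\psi_j(x))$ in the convolution, we get
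\begin{equation}\label{small}
\sum_j\sup_{t\le1}\abs{\rho_t*(\psi_ju)(x)}
\le CMu(x)+C\int_{|x-y|\le1}\frac{|u(y)|}{|x-y|^{n-1}}\,dy.
\end{equation}
The right-hand sides of \eqref{large} and \eqref{small} have $L^1$-norm at most $C\n{u}_{H^1}$. Inserting $I-\tau_v$ on the left of \eqref{small} at most doubles the $L^1$-norm, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Take $R\ge\max(A,d/A_0)$ such that \eqref{kernelrep} holds for $\dist(x,\supp u)>R$. If $|z|\ge R$, then $H\ge A_0|z|\ge d$ by (A2), and so (A1) gives
\begin{equation}\label{decay}
|K(x,y,z)|\le C|z|^{-k}\qquad(|z|\ge R).
\end{equation}
This is all we shall use about the kernel. The kernel of $\K^*$ also satisfies \eqref{decay}, so it is enough to treat $\K$. Put $\omega(z)=|z|^{-k}\mathbf 1_{\{|z|\ge R\}}$, which is integrable.

Choose $0\le\psi\in C_0^\infty$ with $\sum_j\psi_j=1$. Let $B=\{x:\dist(x,\supp\psi)\le R\}$ and $\chi_j=\chi_{B+j}$. For $u\in\D$ we have, with finite sums,
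\[
\K u=\sum_j\chi_j\K\chi_j(\psi_ju)+\sum_j(1-\chi_j)\K(\psi_ju).
\]
Only pairs $x,y$ with $|x-y|>R$ contribute to the second sum, so \eqref{decay} yields
\begin{equation}\label{pointwise}
|\K u|\le\sum_j\abs{\chi_j\K\chi_j(\psi_ju)}+C\,\omega*|u|.
\end{equation}
Now fix $v$ with $|v|>\diam\supp\chi_B$. Then $\chi_j\tau_v(\psi_ju)=0$, so we may replace $\psi_ju$ by $(I-\tau_v)(\psi_ju)$ in \eqref{pointwise}. For $u\in H^1\cap\D$, the uniform local bound and Lemma \ref{Lem:pieces} then give
\[
\n{\K u}_{L^1}\le C\sum_j\n{(I-\tau_v)(\psi_ju)}_{H^1}+C\n{u}_{L^1}\le C\n{u}_{H^1}.
\qedhere
\]
\end{proof}

If $\K$ happens to be $L^2$-bounded, as in \cite{RS}, then $\K u=\sum_j\K(\psi_ju)$ in $L^2$ for every $u\in L^2$. Thus \eqref{pointwise} and the final estimate hold for all $u\in H^1\cap L^2$, with no restriction on the support.

For Lebesgue spaces there is no cancellation to restore, and \eqref{pointwise} alone suffices.

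\begin{cor}\label{Cor:Lp}
Let $1\le p<\infty$. If $\K$ is uniformly $L^p_{comp}$-$L^p_{loc}$-bounded and satisfies \eqref{decay} with some $R>0$ and $k>n$, then it is bounded on $L^p(\R^n)$.
\end{cor}

\begin{proof}
The supports of the $\chi_j$ have bounded overlap, and $\sum_j\psi_j^p\le1$. Hence \eqref{pointwise} and Young's inequality give
\begin{align*}
\n{\K u}_{L^p}^p
&\le C\sum_j\n{\chi_j\K\chi_j(\psi_ju)}_{L^p}^p+C\n{u}_{L^p}^p\\
&\le C\sum_j\n{\psi_ju}_{L^p}^p+C\n{u}_{L^p}^p\le C\n{u}_{L^p}^p.
\qedhere
\end{align*}
\end{proof}

\section{Fourier integral operators}\label{S3}

We now turn to the operators
\[
\mathcal Pu(x)=\int_{\R^n}\int_{\R^n}e^{i((x-y)\cdot\xi+\Phi(x,y,\xi))}a(x,y,\xi)u(y)\,dy\,d\xi.
\]
They are of the form \eqref{kernelrep}, with the oscillatory integral
\begin{equation}\label{kernel}
K(x,y,z)=\int_{\R^n}e^{i(z\cdot\xi+\Phi(x,y,\xi))}a(x,y,\xi)\,d\xi
\end{equation}
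as kernel.

\begin{defn}
A smooth function $a(x,y,\xi)$ belongs to $S^\kappa$ if all the seminorms
$\sup_{x,y,\xi}\jp\xi^{|\gamma|-\kappa}|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|$ are finite.
\end{defn}

There is no need to locate the singular support of $K$, because the choice $H=|z|$ already works.

\begin{lem}\label{Lem:kernel}
Let $a\in S^\kappa$ with $\kappa\in\R$, and let $\Phi$ be smooth and real-valued, with the components of $\nabla_\xi\Phi$ in $S^0$. Then the kernel \eqref{kernel} satisfies \eqref{decay} with some $R>0$ and $k>n$. In other words, {\rm(A1)} and {\rm(A2)} hold with $H=|z|$.
\end{lem}

\begin{proof}
Let $|z|\ge R:=1+2\sup|\nabla_\xi\Phi|$. Then $|z+\nabla_\xi\Phi|\ge|z|/2$, so the vector field $V=(z+\nabla_\xi\Phi)/|z+\nabla_\xi\Phi|^2$ satisfies
\[
|\partial_\xi^\gamma V|\le C_\gamma|z|^{-1}\jp\xi^{-|\gamma|}.
\]
The operator $-iV\cdot\nabla_\xi$ reproduces the exponential in \eqref{kernel}. An integration by parts thus replaces $a$ by $i\operatorname{div}_\xi(aV)$ and gains a factor $|z|^{-1}\jp\xi^{-1}$. After $k>n+\max(\kappa,0)$ steps, the integral converges absolutely and is $O(|z|^{-k})$. As usual, one first inserts a cut-off $g(\varepsilon\xi)$, which is bounded in $S^0$ for $0<\varepsilon\le1$, and then lets $\varepsilon\to0$ by dominated convergence.
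\end{proof}

Theorem \ref{Th:main} and Corollary \ref{Cor:Lp} now give:

\begin{thm}\label{Th:general}
Let $\Phi$ and $a$ be as in Lemma \ref{Lem:kernel}, and let $1\le p<\infty$. If $\mathcal P$ is uniformly $H^1_{comp}$-$L^1_{loc}$-bounded, then it is bounded from $H^1(\R^n)$ to $L^1(\R^n)$. If it is uniformly $L^p_{comp}$-$L^p_{loc}$-bounded, then it is bounded on $L^p(\R^n)$.
\end{thm}

To deduce Theorem \ref{Th:FIO}, we quote the local estimate in the following form.

\begin{thm}[\cite{SSS}; see also {\cite[Chapter IX]{St}}]\label{Th:SSS}
Let $1<p<\infty$ and $\chi\in C_0^\infty(\R^n)$. Let $\varphi$ be real-valued and smooth on $\R^n\times(\R^n\setminus0)$ and positively homogeneous of order $1$ in $\xi$, with $|\det\partial_y\partial_\xi\varphi|\ge c>0$. Let $a\in S^{-(n-1)|1/p-1/2|}$ vanish for $|\xi|\le1$, and define $P$ by \eqref{FIOs}. Then $\chi P\chi$ is bounded on $L^p(\R^n)$. Its norm is controlled by $n$, $p$, $\chi$, $c$, finitely many seminorms of $a$, and bounds for finitely many derivatives of $\varphi$ on $\{\dist(y,\supp\chi)\le1,\ |\xi|=1\}$.
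\end{thm}

The last sentence records the dependence of the constants in the proof in \cite{SSS}. The same dependence is used, at the endpoint $p=1$, in \cite[Section 3]{RS}. We do not reprove it here.

\begin{proof}[Proof of Theorem \ref{Th:FIO}]
We have $P=\mathcal P$ with $\Phi(y,\xi)=y\cdot\xi-\varphi(y,\xi)$, and the components of $\nabla_\xi\Phi$ belong to $S^0$ by assumption. By Theorem \ref{Th:general}, it suffices to bound $\chi(\tau_{-h}P\tau_h)\chi$ on $L^p$, uniformly in $h$, for each $\chi\in C_0^\infty$. The operator $\tau_{-h}P\tau_h$ has the form \eqref{FIOs} with
\[
\varphi^h(y,\xi)=y\cdot\xi-\Phi(y+h,\xi),\qquad a^h(x,y,\xi)=a(x+h,y+h,\xi).
\]
Take $g\in C_0^\infty(\R^n)$ with $g(\xi)=1$ for $|\xi|\le2R_0$. The part with amplitude $ga^h$ has a kernel bounded uniformly in $h$, so its localisation by $\chi$ is uniformly $L^p$-bounded.

In the part with amplitude $(1-g)a^h$, we may replace $\Phi$ by its homogeneous extension from $\{|\xi|\ge R_0\}$ to $\{\xi\ne0\}$. By our assumptions and Euler's identity $\Phi=\xi\cdot\nabla_\xi\Phi$, every derivative of this extension is bounded on $\R^n\times\{|\xi|=1\}$. The inequality $|\det\partial_y\partial_\xi\varphi^h|\ge c$ persists, since the determinant is homogeneous of order $0$. Finally, the seminorms of $(1-g)a^h$ do not depend on $h$. Theorem \ref{Th:SSS} therefore gives a bound independent of $h$, as required.
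\end{proof}

\end{document}
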